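\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\FL}{F_{\rm LOCC}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Asymptotically optimal embezzlement of entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{81P40, 15A42, 26D15, 60B20}

\keywords{Embezzlement of entanglement, universal catalyst, quantum correlated sampling, majorization}


\begin{abstract}
We determine how well a bipartite pure state of entanglement entropy $S$ can be embezzled from a catalyst of large Schmidt rank $n$. First, we give an explicit universal family with fidelity
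\[
 1-\frac{\pi^{2}S^{2}}{2\log^{2}n}+O\left(\frac{1}{\log^{3}n}\right).
\]
This improves quadratically on the family of van Dam and Hayden. Second, we show that no catalyst does better, even if it is adapted to the target and classical communication is allowed, and that regular families cannot attain this rate. These results answer a question of Leung and Wang. Third, we prove that quantum correlated sampling is possible with a catalyst whose rank is polynomial in the dimension of the target, which answers a question of Dinur, Steurer, and Vidick.
\end{abstract}

\maketitle

\section{Introduction}

The state
\[
 \Gamma_{n}:=\bigg(\sum_{j=1}^{n}\frac{1}{j}\bigg)^{\!-1/2}\,\sum_{j=1}^{n}\frac{1}{\sqrt{j}}\;e_{j}\otimes e_{j}\in\C^{n}\otimes\C^{n}
\]
was introduced by van Dam and Hayden~\cite{vDH}. They discovered that, for $n$ large, two parties sharing $\Gamma_{n}$ can extract any given entangled state from it without communication and leave it almost unchanged. This phenomenon is called \emph{embezzlement}. It is used in the quantum reverse Shannon theorem~\cite{BDHSW}, in parallel repetition of entangled games~\cite{DSV}, and in a proof of the operator space Grothendieck inequality~\cite{RV}.

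By a state we mean a unit vector. For a \emph{catalyst} $\mu\in\C^{n}\otimes\C^{n}$ and a \emph{target} $\varphi\in\C^{m}\otimes\C^{m}$, the fidelity of embezzlement is
\[
 F(\mu,\varphi):=\max_{U,V}\left|\langle\varphi\otimes\mu,(U\otimes V)\mu\rangle\right|,
\]
where $U,V:\C^{n}\to\C^{m}\otimes\C^{n}$ are isometries and tensor factors are grouped by party. We also put $\FL(\mu,\varphi):=\sup_{\varrho}\langle\varphi\otimes\mu,\varrho\,(\varphi\otimes\mu)\rangle^{1/2}$, where $\varrho$ runs over the density matrices obtainable from $\mu$ by local operations and classical communication. Thus $F\leq\FL$. A sequence of catalysts is a \emph{universal family} if its fidelity $F$ tends to $1$ for every target. We write $p_{1}\geq\dots\geq p_{m}$ for the squared Schmidt coefficients of $\varphi$ and $S(\varphi):=-\sum_{k}p_{k}\log p_{k}$ for its entanglement entropy. Logarithms are natural.

Let us recall what is known about the rate of convergence. It was shown in~\cite{vDH} that
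\begin{equation}
 F(\Gamma_{n},\varphi)\geq1-\frac{\log m}{\log n},
\label{eq:vdh}
\end{equation}
and $1-F(\Gamma_{n},\varphi)$ is of exact order $1/\log n$ for every entangled $\varphi$, see the proof of~\cite[Lem.~3]{LW}. Van Dam and Hayden also deduced from Fannes' inequality that their family is optimal up to a constant factor if the error is the trace distance between the \emph{reduced} states of one party. For the fidelity of the joint state, however, this argument gives only
\begin{equation}
 \FL(\mu,\varphi)\leq1-\frac{c_{\varphi}}{\log^{2}n},\quad n\geq2,
\label{eq:fannes}
\end{equation}
with some $c_{\varphi}>0$. The order in~\eqref{eq:fannes} is attained by a superposition, with sine amplitudes, of different numbers of copies of $\varphi$. That catalyst appears in work of Leung, Toner, and Watrous~\cite{LTW}, who credit it to Harrow and Shor. It depends on the target and is not universal.

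Leung and Wang~\cite{LW} studied the gap between~\eqref{eq:vdh} and~\eqref{eq:fannes}. They call a family \emph{regular} if the Schmidt coefficients of its $n$th member are proportional to the first $n$ terms of a fixed positive non-increasing sequence. Their numerical results suggested that $\Gamma_{n}$ is asymptotically optimal, and they left open whether some universal family, regular or not, has fidelity $1-O(1/\log^{2}n)$, see~\cite[Sec.~6]{LW}. Later work includes optimal catalysts for a thermodynamic analogue in trace distance~\cite{Ng}, the optimization of the catalyst for a given conversion~\cite{GC}, and a characterization of universal families under classical communication~\cite{ZTG}.

A second question concerns robustness. Suppose that one party knows $\varphi$ while the other knows only a nearby state $\psi$. The quantum correlated sampling lemma of Dinur, Steurer, and Vidick~\cite[Lem.~17]{DSV} allows them to embezzle $\varphi$ with error $O(\varepsilon)$ in norm whenever $\|\varphi-\psi\|\leq\varepsilon^{6}$, with constants independent of $m$. The Schmidt rank of their catalyst is exponential in a power of $m$. They raised the question whether a polynomial dependence on $m$, as in~\eqref{eq:vdh}, is possible; see~\cite[Sec.~5]{DSV} and~\cite[Sec.~1]{LW}.

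In this article we settle both questions. Consider the states
\begin{equation}
 \mu_{n}:=\frac{1}{\sqrt{Z_{n}}}\sum_{j=1}^{n}\frac{1}{\sqrt{j}}\,\sin\left(\pi\,\frac{2+\log j}{4+\log n}\right)e_{j}\otimes e_{j},
\label{eq:mu}
\end{equation}
where $Z_{n}$ is the normalizing constant. We prove four theorems.

\begin{thm}\label{thm:family}
For $m\in\N$ fixed, we have
\[
 F(\mu_{n},\varphi)=1-\frac{\pi^{2}S(\varphi)^{2}}{2\log^{2}n}+O\left(\frac{1}{\log^{3}n}\right),\quad n\to\infty,
\]
uniformly in the state $\varphi\in\C^{m}\otimes\C^{m}$.
\end{thm}

\begin{thm}\label{thm:converse}
For every entangled state $\varphi$ there is $C_{\varphi}>0$ such that
\[
 \FL(\mu,\varphi)\leq1-\frac{\pi^{2}S(\varphi)^{2}}{2(\log n+C_{\varphi})^{2}}
\]
for all $n\in\N$ and all states $\mu\in\C^{n}\otimes\C^{n}$.
\end{thm}

\begin{thm}\label{thm:regular}
For every regular family $\{\nu_{n}\}_{n=1}^{\infty}$ and every entangled state $\varphi$, we have
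\[
 \limsup_{n\to\infty}\,\bigl(1-\FL(\nu_{n},\varphi)\bigr)\log n\geq\frac{1-p_{1}}{2}>0.
\]
\end{thm}

\begin{thm}\label{thm:robust}
There is an absolute constant $C$ with the following property. For $m\geq2$, $L\geq1$, and $0<\eta\leq1/4$, there exist $n\leq Cm^{3}\eta^{-6}e^{L}$, a state $\mu\in\C^{n}\otimes\C^{n}$, and isometries $U_{\varphi},V_{\varphi}:\C^{n}\to\C^{m}\otimes\C^{n}$, indexed by the states of $\C^{m}\otimes\C^{m}$, such that
\[
 \|(U_{\varphi}\otimes V_{\psi})\mu-\varphi\otimes\mu\|\leq\frac{\pi\log(m+2)}{L}+C\sqrt{\eta}+\frac{C}{\eta}\,\|\varphi-\psi\|^{1/2}
\]
for all $\varphi$ and $\psi$. In particular, for $0<\varepsilon\leq1/2$, a catalyst of Schmidt rank $m^{O(1/\varepsilon)}$ gives error $O(\varepsilon)$ whenever $\|\varphi-\psi\|\leq\varepsilon^{6}$.
\end{thm}

We now compare these results with the earlier bounds. To embezzle a fixed entangled state with fidelity $1-\delta$ from $\Gamma_{n}$, one needs $\log n$ of order $1/\delta$. By Theorems~\ref{thm:family} and~\ref{thm:converse}, the least possible rank satisfies
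\[
 \log n=\frac{\pi S(\varphi)}{\sqrt{2\delta}}+O(1),\quad\delta\to0+,
\]
and the single family~\eqref{eq:mu} achieves this for all targets. Hence advance knowledge of the target and free classical communication together save only a bounded number of qubits. Corollary~\ref{cor:qubits} gives a version that is uniform in the size of the target. The number of shared qubits in Theorem~\ref{thm:robust} is $O(\varepsilon^{-1}\log m)$ instead of a power of $m$, and this order is optimal even for $\varphi=\psi$, see Remark~\ref{rem:optimal}.

We do not identify the term of order $1/\log^{3}n$ in the optimal fidelity for a general target. Nor do we try to improve the exponent $6$ of~\cite{DSV}, and our isometries in Theorem~\ref{thm:robust} are not explicit. There are other forms of correlated sampling in which the shared resource is not returned. One is given in~\cite{AJMSY}. A recent one due to Song, stated in~\cite[Fact~2.22]{Jain} without a bound on the size of the resource, has a better dependence on $\|\varphi-\psi\|$ for that less demanding task.

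The sine amplitudes in~\eqref{eq:mu} play the same role as those of Harrow and Shor. Sequences of the shape $j^{-1/2}\sin(\pi\log j/\log n)$ are also familiar as almost extremal vectors for finite sections of the inequalities of Hilbert and Hardy, cf.~\cite{dBW,DGI}.

Section~\ref{sec:schmidt} expresses the fidelities through Schmidt coefficients and solves the problem exactly for maximally entangled targets when $n$ is a power of $m$. Theorem~\ref{thm:family} is proved in Section~\ref{sec:family}, Theorems~\ref{thm:converse} and~\ref{thm:regular} in Section~\ref{sec:optimal}, and Theorem~\ref{thm:robust} in Section~\ref{sec:sampling}. The proofs of two technical lemmas are given in the Appendix.

\section{Schmidt coefficients and maximally entangled targets}\label{sec:schmidt}

The \emph{Schmidt vector} of a state is the list of its squared Schmidt coefficients. Probability vectors are always ordered non-increasingly and padded with zeros. We write $r\succ q$ if $\sum_{j\leq i}r_{j}\geq\sum_{j\leq i}q_{j}$ for all $i$. In that case $r_{1}\geq q_{1}$, the support of $r$ is contained in that of $q$, and $\sum_{j}\Phi(r_{j})\leq\sum_{j}\Phi(q_{j})$ for every continuous concave $\Phi$ with $\Phi(0)=0$. We use the following result of~\cite{VJN}, which we state in combination with Nielsen's majorization criterion~\cite{Nie}.

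\begin{thm*}[Vidal, Jonathan, Nielsen]
Let $q$, $p$, and $s$ be the Schmidt vectors of $\mu$, $\varphi$, and $\varphi\otimes\mu$, so that $s$ is the ordered list of the products $p_{k}q_{i}$. Then
\begin{equation}
 F(\mu,\varphi)=\sum_{j}\sqrt{q_{j}s_{j}}\quad\mbox{ and }\quad\FL(\mu,\varphi)=\max_{r\succ q}\sum_{j}\sqrt{r_{j}s_{j}}.
\label{eq:vjn}
\end{equation}
\end{thm*}

From now on, vanishing entries of $p$ are discarded, and we put
\[
 Y_{k}:=-\log p_{k},\qquad S:=\sum_{k}p_{k}Y_{k},\qquad S_{2}:=\sum_{k}p_{k}Y_{k}^{2}.
\]

The difficulty with~\eqref{eq:vjn} is that the order of the products $p_{k}q_{i}$ depends on $q$. For a maximally entangled target it does not, and the problem reduces to a three-term recurrence.

\begin{prop}\label{prop:maxent}
Let $m\geq2$, $N\in\N$, and let $\varphi$ have the Schmidt vector $(1/m,\dots,1/m)$. Then the maxima of $F(\mu,\varphi)$ and $\FL(\mu,\varphi)$ over all $\mu$ of Schmidt rank at most $m^{N}$ both equal $\cos\theta$, where $\theta\in(0,\pi)$ is the unique solution of
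\begin{equation}
 N\theta+2\arg\bigl(e^{\ii\theta}-m^{-1/2}\bigr)=\pi.
\label{eq:quant}
\end{equation}
Moreover, $\pi/(N+7)\leq\theta\leq\pi/(N+2)$.
\end{prop}

\begin{proof}
Put $\beta:=m^{-1/2}$ and $n:=m^{N}$. On $[0,\pi]$, the function $\arg(e^{\ii\theta}-\beta)$ increases from $0$ to $\pi$, is at least $\theta$, and has derivative at most $1/(1-\beta)<7/2$. This gives the existence and uniqueness of $\theta$ and the stated bounds.

The numbers $\sigma_{l}:=\sin((N+1-l)\theta)$ are positive for $0\leq l\leq N$. Taking imaginary parts of $e^{\ii N\theta}(e^{\ii\theta}-\beta)^{2}$ and $e^{\ii N\theta}(e^{\ii\theta}-\beta)$, we get from~\eqref{eq:quant}
\begin{equation}
 \sigma_{-1}-2\beta\sigma_{0}+\beta^{2}\sigma_{1}=0\quad\mbox{ and }\quad\sigma_{0}>\beta\sigma_{1}.
\label{eq:bc}
\end{equation}
Let $c_{0}:=\beta$ and $c_{l}:=\sigma_{l-1}/\sigma_{l}$ for $1\leq l\leq N$. Since $\sigma_{l}^{2}-\sigma_{l-1}\sigma_{l+1}=\sin^{2}\theta$, we have $c_{0}<c_{1}<\dots<c_{N}$. Write $l(j):=\lceil\log_{m}j\rceil$. As $s_{j}=\beta^{2}q_{\lceil j/m\rceil}$, every $r\succ q$ satisfies
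\[
 2\sum_{j=1}^{n}\sqrt{r_{j}s_{j}}\leq\sum_{j=1}^{n}\left(c_{l(j)}r_{j}+\frac{s_{j}}{c_{l(j)}}\right)\leq\sum_{j=1}^{n}\left(c_{l(j)}q_{j}+\frac{\beta^{2}q_{\lceil j/m\rceil}}{c_{l(j)}}\right),
\]
where the second step is a summation by parts. If $l(i)=l\geq1$, the coefficient of $q_{i}$ on the right is $(\sigma_{l-1}+\sigma_{l+1})/\sigma_{l}=2\cos\theta$; this includes $l=N$ because $\sigma_{N+1}=0$. The coefficient of $q_{1}$ is $2\beta+(1-\beta^{2})\sigma_{1}/\sigma_{0}$, which also equals $2\cos\theta$ by~\eqref{eq:bc}. Hence $\FL\leq\cos\theta$.

Equality holds throughout if $r=q$ and $q_{j}$ is proportional to $\beta^{2l(j)}\sigma_{l(j)}^{2}$. This vector is non-increasing since $c_{l}>\beta$ for $l\geq1$.
\end{proof}

\section{The universal family}\label{sec:family}

In this section, implied constants depend only on $m$. Put $\ell:=4+\log n$, $\omega:=\pi/\ell$, and, for $2\leq x\leq\ell-2$,
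\[
 c(x):=\omega\cot(\omega x),\qquad w(x):=\frac{\omega}{\sin(\omega x)},\qquad d(x):=\min(x,\ell-x).
\]
Then
\begin{equation}
 c'=-w^{2},\qquad w'=-cw,\qquad|c|\leq w,\qquad\frac{1}{d}\leq w\leq\frac{\pi}{2d}.
\label{eq:cw}
\end{equation}
The function $g(x):=2-x+2\log\sin(\omega x)$ is strictly decreasing on $[2,\ell-2]$, because $g'=-1+2c$ and $c(x)<1/x$. With $x_{j}:=2+\log j$, the Schmidt vector of $\mu_{n}$ therefore has the entries $a_{j}/Z_{n}$, where
\[
 a_{j}:=e^{g(x_{j})}=\frac{\sin^{2}(\omega x_{j})}{j},\quad1\leq j\leq n.
\]
We set $a_{j}:=0$ for $j>n$ and denote by $b_{1}\geq b_{2}\geq\dots$ the ordered products $p_{k}a_{i}$. By~\eqref{eq:vjn},
\begin{equation}
 1-F(\mu_{n},\varphi)=\frac{1}{2Z_{n}}\sum_{j=1}^{mn}\bigl(\sqrt{a_{j}}-\sqrt{b_{j}}\bigr)^{2}.
\label{eq:dist}
\end{equation}
As in~\cite{vDH}, we locate $b_{j}$ by counting the products above a given level. Here the count is needed to second order.

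\begin{prop}\label{prop:ratio}
There is $D\geq4$, depending only on $m$, such that
\[
 \log\frac{b_{j}}{a_{j}}=-2Sc+2(S_{2}-S^{2})c^{2}-S_{2}w^{2}+O(w^{3})
\]
for all $j\leq n$ with $d(x_{j})\geq D$, where $c=c(x_{j})$ and $w=w(x_{j})$.
\end{prop}

\begin{proof}
Write $x=x_{j}$ and $d=d(x_{j})$, and note that $S,S_{2}=O(1)$. Let $\tau:=-2Sc+\sigma$, where $|\sigma|\leq(S_{2}+1)w^{2}$, and put
\[
 \mathcal{N}(Y):=\#\{i\leq n\mid e^{-Y}a_{i}\geq e^{\tau}a_{j}\},\quad Y\geq0.
\]
By~\eqref{eq:cw} and Taylor's formula,
\[
 g(x+z)-g(x)=-z+2cz-w^{2}z^{2}+O(w^{3}|z|^{3}),\quad|z|\leq d/2.
\]

Suppose first that $Y\leq\sqrt{d}$. At $z=-Y\pm1$, the last expression equals $Y\mp1+O(d^{-1/2})$. So, if $D$ is large, the equation $g(x+z)-g(x)=Y+\tau$ has a root $z=-Y+\zeta$ with $|\zeta|\leq1$, and $\mathcal{N}(Y)=\lfloor je^{z}\rfloor$. The equation reads
\[
 \zeta=2c(S-Y)-\sigma+2c\zeta-w^{2}(Y-\zeta)^{2}+O\bigl(w^{3}(1+Y)^{3}\bigr).
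\]
It shows that $\zeta=O(w(1+Y))$ and then, by substitution, that
\[
 \zeta=2c(1+2c)(S-Y)-\sigma-w^{2}Y^{2}+O\bigl(w^{3}(1+Y)^{3}\bigr).
\]
Since $e^{-Y}(1+Y)^{3}$ is bounded and $1/j=e^{2-x}=O(w^{3})$, we obtain
\begin{equation}
 \frac{\mathcal{N}(Y)}{j}=e^{-Y}\left[1+2c(1+2c)(S-Y)+2c^{2}(S-Y)^{2}-\sigma-w^{2}Y^{2}\right]+O(w^{3}).
\label{eq:count}
\end{equation}
If $Y>\sqrt{d}$, then $\mathcal{N}(Y)\leq\mathcal{N}(\sqrt{d})\leq je^{1-\sqrt{d}}$. Both sides of~\eqref{eq:count} are then $O(w^{3})$, so the formula holds for all $Y\geq0$.

Summing~\eqref{eq:count} over $Y=Y_{k}$, we find
\[
 \#\{i\mid b_{i}\geq e^{\tau}a_{j}\}=j\left[1+\sigma_{*}-\sigma+O(w^{3})\right],\qquad\sigma_{*}:=2(S_{2}-S^{2})c^{2}-S_{2}w^{2},
\]
uniformly in $\sigma$. Note that $|\sigma_{*}|\leq S_{2}w^{2}$. Take $K$ larger than the implied constant, and enlarge $D$ so that $Kw\leq1$. The count is less than $j$ for $\sigma=\sigma_{*}+Kw^{3}$ and greater than $j$ for $\sigma=\sigma_{*}-Kw^{3}$. Hence $\log(b_{j}/a_{j})$ lies between the two corresponding values of $\tau$.
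\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Let $J:=\{j\leq n\mid d(x_{j})\geq D\}$, which is a non-empty interval of integers for $n$ large. For $j\in J$, Proposition~\ref{prop:ratio} gives
\[
 \sqrt{b_{j}/a_{j}}-1=-Sc+\tfrac{1}{2}(2S_{2}-S^{2})c^{2}-\tfrac{1}{2}S_{2}w^{2}+O(w^{3}).
\]
As $a_{j}=\omega^{2}/(jw^{2})$ and $c/w=\cos(\omega x_{j})$, it follows that
\[
 \bigl(\sqrt{a_{j}}-\sqrt{b_{j}}\bigr)^{2}=\frac{\omega^{2}}{j}\left[S^{2}\cos^{2}(\omega x_{j})+G(x_{j})+O\bigl(w(x_{j})^{2}\bigr)\right],
\]
where
\[
 G(x):=S\,c(x)\left[S_{2}-(2S_{2}-S^{2})\cos^{2}(\omega x)\right].
\]
If a function $f$ and its derivative are $O(1)$ on $[2,\ell-2]$, then both $\sum_{j\leq n}f(x_{j})/j$ and $\sum_{j\in J}f(x_{j})/j$ equal $\int_{2}^{\ell-2}f(x)\,\dd x+O(1)$. The integral of $w^{2}$ is bounded by~\eqref{eq:cw}. The integral of $G$ vanishes, since $G(\ell-x)=-G(x)$. Thus
\[
 \sum_{j\in J}\bigl(\sqrt{a_{j}}-\sqrt{b_{j}}\bigr)^{2}=\omega^{2}\left(\frac{S^{2}\ell}{2}+O(1)\right)\quad\mbox{ and }\quad Z_{n}=\frac{\ell}{2}+O(1).
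\]

There are $O(1)$ indices $j<\min J$, and for them $a_{j},b_{j}\leq a_{1}\leq4\omega^{2}$. For $j>j_{1}:=\max J$, we have $a_{j}\leq a_{j_{1}}$ and $b_{j}\leq b_{j_{1}}=O(a_{j_{1}})$, where $a_{j_{1}}=O(\omega^{2}/n)$. So the indices outside $J$ contribute $O(\omega^{2})$ to the sum in~\eqref{eq:dist}. We conclude that $1-F(\mu_{n},\varphi)=S^{2}\omega^{2}/2+O(\omega^{3})$, which is the claim.
\end{proof}

\begin{cor}\label{cor:qubits}
For $k\in\N$ and $0<\theta<\pi/2$, let $N(k,\theta)$ be the least $N$ such that some catalyst of Schmidt rank at most $2^{N}$ has fidelity $F\geq\cos\theta$ for all targets of Schmidt rank at most $2^{k}$. Then, with an absolute constant $C$,
\[
 \frac{\pi k}{\theta}-8k\leq N(k,\theta)\leq\frac{\pi k}{\sin\theta}+C.
\]
\end{cor}

\begin{proof}
The lower bound follows from Proposition~\ref{prop:maxent} with $m=2^{k}$, since $2^{N}\leq m^{\lfloor N/k\rfloor+1}$. By Theorem~\ref{thm:family}, there is $C'$ such that $1-F(\mu_{2^{N}},\varphi)^{2}\leq\pi^{2}/(N-C')^{2}$ for all $N>C'$ and all $\varphi$ of Schmidt rank at most $2$. By~\cite[Lem.~2]{LW}, a bound $1-F^{2}\leq\delta$ for all such targets implies $1-F^{2}\leq k^{2}\delta$, with the same catalyst, for all targets of Schmidt rank at most $2^{k}$. This gives the upper bound.
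\end{proof}

\section{Optimality}\label{sec:optimal}

Throughout this section, $\varphi$ is a fixed entangled state and $\gamma:=(1-\sqrt{p_{1}})^{2}/2>0$. As in Proposition~\ref{prop:maxent}, we bound each term $2\sqrt{r_{j}s_{j}}$ by a weighted sum, in the manner of the Schur test. The weights will now depend on the sizes of $r_{j}$ and $s_{j}$ rather than on the index $j$, so that the order of the products $p_{k}q_{i}$ plays no role. They are supplied by the next lemma, which is proved in Appendix~\ref{app:weight} by solving a perturbed Riccati equation.

\begin{lem}\label{lem:weight}
There exist $0<\varepsilon<\min(\gamma/4,1/10)$ and $C_{0}>0$, depending only on $p$, with the following property. For every $\theta\in(0,\varepsilon]$, there is a smooth function $h:\R\to[-2\varepsilon,2\varepsilon]$ with $h''\leq h'$ such that
\[
 B(x):=\sup_{v>0}\left[2v-v^{2}\bigl(1+h(x-2\log v)\bigr)\right]
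\]
satisfies
\begin{equation}
 1+h(x)+\sum_{k}p_{k}B(x+Y_{k})\leq2-\theta^{2}\quad\mbox{ for }\quad0\leq x\leq\frac{\pi S}{\theta}-C_{0}.
\label{eq:super}
\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Put $C_{\varphi}:=C_{0}+\log(1/\gamma)+\pi S/\varepsilon$ and $\theta:=\pi S/(\log n+C_{\varphi})$. Then $\theta\leq\varepsilon$, and~\eqref{eq:super} holds for $0\leq x\leq\log(n/\gamma)$. Since $1-2\varepsilon\leq B\leq1/(1-2\varepsilon)$, the left-hand side of~\eqref{eq:super} is at most $3-\theta^{2}$ for all $x\in\R$. Define
\[
 \Phi(t):=t\bigl(1+h(-\log t)\bigr)\quad\mbox{ and }\quad\Psi(t):=tB(-\log t),
\]
with $\Phi(0)=\Psi(0)=0$. The function $\Phi$ is concave because $t\Phi''(t)=(h''-h')(-\log t)\leq0$. The definition of $B$, with $v=\sqrt{t/u}$, gives
\begin{equation}
 2\sqrt{tu}\leq\Phi(t)+\Psi(u),\quad t,u\geq0.
\label{eq:young}
\end{equation}
For $t\geq1$ and $u=p_{1}$, this inequality holds with a margin:
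\begin{equation}
 \Phi(t)+\Psi(p_{1})-2\sqrt{tp_{1}}\geq\bigl(\sqrt{t}-\sqrt{p_{1}}\bigr)^{2}-4\varepsilon t\geq(2\gamma-4\varepsilon)t\geq\gamma.
\label{eq:margin}
\end{equation}

Let $q$ and $s$ be as in~\eqref{eq:vjn}, and let $r\succ q$. We apply~\eqref{eq:young} to the pairs $(r_{j}/q_{1},s_{j}/q_{1})$. For $j=1$, we may use~\eqref{eq:margin}, because $r_{1}\geq q_{1}$ and $s_{1}=p_{1}q_{1}$. By concavity of $\Phi$, we can then replace $r$ by $q$. With $t_{i}:=q_{i}/q_{1}\in[0,1]$, the result is
\[
 \frac{2}{q_{1}}\sum_{j}\sqrt{r_{j}s_{j}}\leq\sum_{i=1}^{n}\Big[\Phi(t_{i})+\sum_{k}\Psi(p_{k}t_{i})\Big]-\gamma.
\]
For $t_{i}>0$, the bracket equals $t_{i}$ times the left-hand side of~\eqref{eq:super} at $x=-\log t_{i}$. It is therefore at most $(2-\theta^{2})t_{i}$ if $t_{i}\geq\gamma/n$, and at most $(2-\theta^{2})t_{i}+\gamma/n$ otherwise. Hence the right-hand side does not exceed $(2-\theta^{2})/q_{1}$, and~\eqref{eq:vjn} yields $\FL(\mu,\varphi)\leq1-\theta^{2}/2$.
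\end{proof}

The sine factor in~\eqref{eq:mu} is small at both ends of the range $1\leq j\leq n$. A regular family cannot behave in this way for all $n$, and this is the reason for Theorem~\ref{thm:regular}.

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
The Schmidt vector of $\nu_{n}$ has the entries $q_{j}=f_{j}/A_{n}$, $j\leq n$, where $f_{1}\geq f_{2}\geq\dots>0$ and $A_{n}:=f_{1}+\dots+f_{n}$. For a maximizing $r$ in~\eqref{eq:vjn}, we have
\[
 \delta_{n}:=2\bigl(1-\FL(\nu_{n},\varphi)\bigr)=\sum_{j}\bigl(\sqrt{r_{j}}-\sqrt{s_{j}}\bigr)^{2}.
\]
The term $j=1$ gives $\delta_{n}\geq2\gamma f_{1}/A_{n}$, as in~\cite[Lem.~3]{LW}. Next, $r_{j}=0$ for $j>n$, and $s$ dominates entrywise the ordered list in which each $p_{k}q_{n}$ is repeated $n$ times. Therefore
\[
 \delta_{n}\geq\sum_{j>n}s_{j}\geq(1-p_{1})\,nq_{n}=(1-p_{1})\,n\left(1-\frac{A_{n-1}}{A_{n}}\right).
\]
Suppose that $\delta_{n}\leq\beta(1-p_{1})/\log n$ for some $\beta\in(0,1)$ and all large $n$. The first bound shows that $\log n=O(A_{n})$. The second shows that $A_{n-1}/A_{n}\geq1-\beta/(n\log n)$, whence $A_{n}=O(\log^{\beta}n)$. This is a contradiction.
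\end{proof}

\section{Correlated sampling}\label{sec:sampling}

In this section, implied constants are absolute. We identify bipartite vectors with matrices. Then $\|\cdot\|$ is the Hilbert--Schmidt norm, $(U\otimes V)\mu$ becomes $U\mu V^{T}$, and $\varphi\otimes\mu$ is the Kronecker product. We will use the Araki--Yamagami inequality~\cite{AY}
\begin{equation}
 \bigl\|(XX^{*})^{1/2}-(YY^{*})^{1/2}\bigr\|\leq\sqrt{2}\,\|X-Y\|.
\label{eq:ay}
\end{equation}

As in~\cite{DSV}, the parties round their Schmidt coefficients to a randomly shifted geometric grid; averaging of spectral projections in this spirit goes back to Connes~\cite{Con}. They must then choose nearby isometries into nearby subspaces, each knowing only one of the subspaces. Instead of rejection sampling from many copies of a state, we let them take polar parts of one Gaussian matrix. The next lemma is proved in Appendix~\ref{app:polar}.

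\begin{lem}\label{lem:polar}
Let $Q,Q'$ be orthogonal projections in $\C^{D}$, let $0<\kappa<1$, and let $1\leq r\leq(1-\kappa)\min(\rk Q,\rk Q')$. Let $G$ be a $D\times r$ matrix with independent standard complex Gaussian entries. Then the isometries $W,W'$ in the polar decompositions of $QG$ and $Q'G$ satisfy
\[
 \E\|W-W'\|^{2}\leq\frac{9}{\kappa}\,\|Q-Q'\|^{2}.
\]
\end{lem}

We first construct a protocol with shared randomness.

\begin{prop}\label{prop:random}
Let $m$, $L$, and $\eta$ be as in Theorem~\ref{thm:robust}. There are a space $H$ of dimension $O(m\eta^{-3}e^{L})$, a state $\Omega\in H\otimes H$, and random isometries $U_{\varphi},V_{\varphi}:H\to\C^{m}\otimes H$, defined on a common probability space, such that, for all states $\varphi$ and $\psi$,
\begin{equation}
 \|U_{\varphi}\Omega V_{\varphi}^{T}-\varphi\otimes\Omega\|\leq\frac{\pi\log(m+2)}{L}+O(\sqrt{\eta})\quad\mbox{almost surely,}
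\label{eq:self}
\end{equation}
and
\begin{equation}
 \E\|(U_{\varphi}-U_{\psi})\Omega\|^{2}=O\bigl(\eta^{-2}\|\varphi-\psi\|\bigr).
\label{eq:cont}
\end{equation}
\end{prop}

\begin{proof}
1) The state: Put $R:=\lceil L/\eta\rceil$ and $K:=\lceil\eta^{-1}\log(m/\eta)\rceil$. For $-K\leq l\leq R+1$, let
\[
 t_{l}:=2\eta^{-1}e^{(K+l)\eta}\quad\mbox{ and }\quad d_{l}:=\lceil t_{l}\rceil\leq(1+\eta/2)\,t_{l}.
\]
Let $H$ be the orthogonal sum of spaces $H_{l}$ of dimensions $d_{l}$, and let $E_{l}$ be the projection onto $H_{l}$. Then $\dim H=O(t_{R}/\eta)=O(m\eta^{-3}e^{L})$. Define $u\in\ell^{2}(\Z)$ by $u_{l}:=\sqrt{2/R}\,\sin(\pi l/R)$ for $0<l<R$, and $u_{l}:=0$ otherwise. We have $\|u\|=1$ and $\|u_{\cdot+1}-u\|=2\sin(\pi/(2R))$, so that
\begin{equation}
 \|u_{\cdot+k}-u\|\leq\frac{\pi\eta|k|}{L},\quad k\in\Z.
\label{eq:shift}
\end{equation}
We set $\Omega:=\sum_{l}u_{l}d_{l}^{-1/2}E_{l}$.

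2) The isometries: The shared randomness consists of a uniform $\tau\in[0,1]$ and standard complex Gaussian matrices $G_{l}:H_{l}\to\C^{m}\otimes H$, $0<l<R$, all independent. Given $\varphi$, write $\rho:=\varphi\varphi^{*}=\sum_{a=1}^{m}\lambda_{a}\Pi_{a}$ with mutually orthogonal rank-one projections $\Pi_{a}$, and put
\[
 \hat\lambda_{a}:=\lambda_{a}+\frac{\eta}{m},\qquad k_{a}:=\bigl\lfloor\eta^{-1}\log(1/\hat\lambda_{a})-\tau\bigr\rfloor.
\]
Then $-2\leq k_{a}\leq K$ and, for $0<l<R$,
\begin{equation}
 \hat\lambda_{a}\leq e^{-k_{a}\eta}\leq e^{2\eta}\hat\lambda_{a},\qquad\frac{d_{l-k_{a}}}{d_{l}}=\hat\lambda_{a}\bigl(1+O(\eta)\bigr).
\label{eq:round}
\end{equation}
The projections
\[
 Q_{l}:=\sum_{a}\Pi_{a}\otimes E_{l-k_{a}},\quad0<l<R,
\]
are mutually orthogonal. Since $\sum_{a}\hat\lambda_{a}=1+\eta$, we have $\rk Q_{l}\geq(1+\eta)t_{l}$, and hence
\begin{equation}
 d_{l}\leq(1-\eta/4)\rk Q_{l},\qquad\rk Q_{l}=d_{l}\bigl(1+O(\eta)\bigr).
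\label{eq:ranks}
\end{equation}
Almost surely, $Q_{l}G_{l}$ is injective, and its polar part $W_{l}$ maps $H_{l}$ isometrically into the range of $Q_{l}$. Let $U_{\varphi}$ be an isometry on $H$ extending all the $W_{l}$. Finally, write $\varphi=\rho^{1/2}J$ with $J$ unitary, and define $V_{\varphi}$ by $V_{\varphi}^{T}:=U_{\varphi}^{*}(J\otimes1)$.

3) Proof of~\eqref{eq:self}: The left-hand side equals $\|U_{\varphi}\Omega U_{\varphi}^{*}-\rho^{1/2}\otimes\Omega\|$. We insert the two matrices
\[
 \Omega_{1}:=\sum_{0<l<R}\frac{u_{l}}{\sqrt{d_{l}}}\,Q_{l},\qquad\Omega_{2}:=\sum_{0<l<R}\sum_{a}\frac{u_{l}\sqrt{\lambda_{a}}}{\sqrt{d_{l-k_{a}}}}\,\Pi_{a}\otimes E_{l-k_{a}}.
\]
Since $W_{l}W_{l}^{*}$ is a subprojection of $Q_{l}$ of rank $d_{l}$, formula~\eqref{eq:ranks} gives $\|U_{\varphi}\Omega U_{\varphi}^{*}-\Omega_{1}\|^{2}=O(\eta)$. By~\eqref{eq:round} and the inequality $(\sqrt{x}-\sqrt{y})^{2}\leq|x-y|$,
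\[
 \|\Omega_{1}-\Omega_{2}\|^{2}\leq\sum_{0<l<R}u_{l}^{2}\sum_{a}\left|\frac{d_{l-k_{a}}}{d_{l}}-\lambda_{a}\right|=O(\eta).
\]
If $\lambda_{a}>0$, then $\eta|k_{a}|\leq\log(2+1/\lambda_{a})$. As $\log^{2}$ is concave on $[e,\infty)$, estimate~\eqref{eq:shift} and Jensen's inequality yield
\[
 \|\Omega_{2}-\rho^{1/2}\otimes\Omega\|^{2}=\sum_{a}\lambda_{a}\|u_{\cdot+k_{a}}-u\|^{2}\leq\frac{\pi^{2}\log^{2}(m+2)}{L^{2}}.
\]
The three bounds imply~\eqref{eq:self}.

4) Proof of~\eqref{eq:cont}: We mark the objects associated with $\psi$ by primes and put $o_{ab}:=\tr(\Pi_{a}\Pi_{b}')\geq0$. Computing entries between the two eigenbases, we get
\[
 \|Q_{l}-Q_{l}'\|^{2}=\sum_{a,b}o_{ab}\,\|E_{l-k_{a}}-E_{l-k_{b}'}\|^{2}=\sum_{a,b\,:\,k_{a}\neq k_{b}'}o_{ab}\,\bigl(d_{l-k_{a}}+d_{l-k_{b}'}\bigr).
\]
The probability that $k_{a}\neq k_{b}'$ is at most $\eta^{-1}\min(1,|\log(\hat\lambda_{a}/\hat\lambda_{b}')|)$. Moreover, $(x+y)\min(1,|\log(x/y)|)\leq3|x-y|$ for $x,y>0$. Together with~\eqref{eq:round}, this gives
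\[
 \E\|Q_{l}-Q_{l}'\|^{2}=O\bigg(\frac{d_{l}}{\eta}\sum_{a,b}o_{ab}\,|\lambda_{a}-\lambda_{b}'|\bigg).
\]
By the Cauchy--Schwarz inequality and~\eqref{eq:ay}, the last sum is at most
\[
 \|\rho^{1/2}-\rho'^{1/2}\|\,\|\rho^{1/2}+\rho'^{1/2}\|\leq2\sqrt{2}\,\|\varphi-\psi\|.
\]
Finally, $\|(U_{\varphi}-U_{\psi})\Omega\|^{2}=\sum_{l}u_{l}^{2}d_{l}^{-1}\|W_{l}-W_{l}'\|^{2}$. In view of~\eqref{eq:ranks}, Lemma~\ref{lem:polar} applies conditionally on $\tau$ with $\kappa=\eta/4$, and~\eqref{eq:cont} follows.
\end{proof}

It remains to remove the randomness. We reduce it to polynomially many values by Newman's sampling argument~\cite{New} and keep those values in superposition.

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Let $\mathcal{M}$ be an $\eta^{3}$-net of the unit sphere of $\C^{m}\otimes\C^{m}$ with at most $(3/\eta^{3})^{2m^{2}}$ points. Take $T$ independent copies $(U^{(i)},V^{(i)})$ of the random family from Proposition~\ref{prop:random}. The variables $\|(U^{(i)}_{\varphi}-U^{(i)}_{\psi})\Omega\|^{2}$ lie in $[0,4]$. By Hoeffding's inequality, their average over $i$ exceeds their mean by more than $\eta$ with probability at most $e^{-T\eta^{2}/8}$. Hence, for some $T=O(m^{2}\eta^{-2}\log(1/\eta))$, there is a realization in which this happens for no pair in $\mathcal{M}^{2}$ and in which~\eqref{eq:self} holds for all $i$ and all points of $\mathcal{M}$. We fix such a realization.

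For every state $\varphi$, choose a nearest point $\tilde\varphi\in\mathcal{M}$, and set
\[
 \mu:=\frac{1}{\sqrt{T}}\bigoplus_{i=1}^{T}\Omega,\qquad U_{\varphi}:=\bigoplus_{i=1}^{T}U^{(i)}_{\tilde\varphi},\qquad V_{\varphi}:=\bigoplus_{i=1}^{T}V^{(i)}_{\tilde\varphi}.
\]
The local dimension is $n=T\dim H=O(m^{3}\eta^{-6}e^{L})$. We have
\[
 \|U_{\varphi}\mu V_{\psi}^{T}-\varphi\otimes\mu\|\leq\|(U_{\varphi}-U_{\psi})\mu\|+\|U_{\psi}\mu V_{\psi}^{T}-\tilde\psi\otimes\mu\|+\|\tilde\psi-\varphi\|.
\]
The square of the first term is $O(\eta^{-2}\|\varphi-\psi\|+\eta)$ by~\eqref{eq:cont}. The second term obeys the bound in~\eqref{eq:self}, and the third is at most $\|\varphi-\psi\|+\eta^{3}$. This proves the main estimate. For the last assertion, take $\eta=\varepsilon^{2}$ and $L=\varepsilon^{-1}\log(m+2)$.
\end{proof}

\begin{rem}\label{rem:optimal}
By Proposition~\ref{prop:maxent}, error $\varepsilon$ for a maximally entangled $\varphi=\psi$ already requires $\log n\geq(\pi/\varepsilon-O(1))\log m$. So the rank $m^{O(1/\varepsilon)}$ cannot be improved. In fact, the choice $\eta=\varepsilon^{4}$ and $L=\pi\varepsilon^{-1}\log(m+2)$ gives error $\varepsilon+O(\varepsilon^{2})$ for $\|\varphi-\psi\|\leq\varepsilon^{12}$, with
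\[
 \log n\leq\frac{\pi}{\varepsilon}\log(m+2)+O\left(\log\frac{m}{\varepsilon}\right).
\]
Thus robustness does not change the leading constant as $m\to\infty$ and $\varepsilon\to0$.
\end{rem}

\begin{rem}
The catalyst in~\cite{DSV} is a van Dam--Hayden state, and one may use such a state here too. With local ancillas, the parties embezzle the fixed state $\mu$ from $\Gamma_{n'}$, run the protocol, and undo the first step. By~\eqref{eq:vdh}, the total error remains $O(\varepsilon)$ for some $n'=m^{O(1/\varepsilon^{3})}$.
\end{rem}

\begin{rem}
When the catalyst is returned, the tolerated distance $\|\varphi-\psi\|$ must be tied to the accuracy, as it is in Theorem~\ref{thm:robust}. Indeed, let $\mu$, $\varphi$, and $\psi$ be non-negative diagonal matrices, and suppose that the error is at most $\varepsilon$ on the inputs $(\varphi,\varphi)$ and $(\psi,\psi)$. By~\eqref{eq:ay}, we have $\|U_{\varphi}\mu-(\varphi\otimes\mu)U_{\varphi}\|\leq\sqrt{2}\,\varepsilon$, and likewise for $\psi$. The identity
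\[
 (\psi_{kk}-\varphi_{kk})\mu_{jj}=\psi_{kk}(\mu_{jj}-\varphi_{kk}\mu_{ii})-\varphi_{kk}(\mu_{jj}-\psi_{kk}\mu_{ii})
\]
and the Cauchy--Schwarz inequality then give $|\langle U_{\varphi}\mu,U_{\psi}\mu\rangle|\min_{k}|\varphi_{kk}-\psi_{kk}|\leq2\sqrt{2}\,\varepsilon$. If this minimum is much larger than $\varepsilon$, the outputs on $(\varphi,\psi)$ and $(\psi,\psi)$ are almost orthogonal.
\end{rem}

\setcounter{section}{1}
\setcounter{subsection}{0}
\renewcommand{\thesection}{\Alph{section}}
\setcounter{equation}{0}
\renewcommand{\theequation}{\Alph{section}.\arabic{equation}}

\section*{Appendix}

\subsection{Proof of Lemma~\ref{lem:weight}}\label{app:weight}

Put $\alpha:=1-2/S-S_{2}/S^{2}$. Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$. Let $K\geq1$ be a constant to be chosen, and let $0<\theta\leq\varepsilon\leq\min(1/K,\varepsilon_{0})$, where $\varepsilon_{0}<\min(\gamma/4,1/10)$ is sufficiently small in terms of $p$. Implied constants below depend on $p$, but not on $K$, $\varepsilon$, or $\theta$.

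1) The function $h$: Let $h$ be the solution of $h'=P(h)$, $h(0)=-\varepsilon$, where
\begin{equation}
 P(y):=\frac{\theta^{2}+y^{2}}{S}\left[1+\alpha y+\theta+K(\theta^{2}+y^{2})\right]\chi\!\left(\frac{y}{\varepsilon}\right).
\label{eq:ode}
\end{equation}
It is defined on $\R$ and satisfies $|h|\leq2\varepsilon$. Write $w:=\sqrt{\theta^{2}+h^{2}}$. Then $w\leq3\varepsilon$ and $Kw\leq3$. Hence, at $y=h$, the bracket in~\eqref{eq:ode} is $1+O(w)$ and its derivative is $O(1)$. Using also $1/\varepsilon\leq3/w$, we get $0\leq P(h)=O(w^{2})$, $P'(h)=O(w)$, and $P''(h)=O(1)$. Consequently, on all of $\R$,
\begin{equation}
 0\leq h'=O(w^{2}),\qquad h''=O(w)\,h',\qquad h'''=O(w^{4}).
\label{eq:der}
\end{equation}
In particular, $h''\leq h'$ for $\varepsilon_{0}$ small. Since $|w'|\leq h'$, the function $1/w$ has derivative $O(1)$. So, for $\varepsilon_{0}$ small, $w(x+z)\leq2w(x)$ whenever $|z|\leq2+\max_{k}Y_{k}$. This controls the remainders in the Taylor expansions below. At points where $|h|\leq\varepsilon$, we have in addition
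\begin{equation}
 Sh'=w^{2}+O(w^{3}),\qquad S^{2}h''=2hw^{2}+O(w^{4}).
\label{eq:main}
\end{equation}

2) The function $B$: The expression maximized in the definition of $B$ is at least $1-2\varepsilon$ at $v=1$. It is at most $2v-(1-2\varepsilon)v^{2}$, which is smaller than $1-2\varepsilon$ for $v\notin[1/2,2]$. For $v=1+y\in[1/2,2]$, by~\eqref{eq:der}, it equals
\[
 1-h-2(h-h')y-\bigl(1+h+O(w^{2})\bigr)y^{2},
\]
with $h$, $h'$, and $w$ evaluated at $x$. Maximizing over $y$, we obtain, for all $x\in\R$,
\[
 B\leq1-h+\frac{(h-h')^{2}}{1+h+O(w^{2})}=1-h+h^{2}-h^{3}-2hh'+O(w^{4}).
\]

3) The inequality: We use the last bound at the points $x+Y_{k}$ and expand around $x$. By~\eqref{eq:der}, the left-hand side of~\eqref{eq:super} is at most
\[
 2-Sh'-\frac{S_{2}}{2}\,h''+h^{2}+2Shh'-h^{3}-2hh'+O(w^{4}).
\]
Suppose that $|h(x)|\leq\varepsilon$. By~\eqref{eq:main} and $h^{2}=w^{2}-\theta^{2}$, this equals
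\[
 2-\theta^{2}-Sh'+w^{2}+\alpha hw^{2}+\theta^{2}h+O(w^{4}).
\]
Substituting for $Sh'$ from~\eqref{eq:ode}, we arrive at
\[
 2-\theta^{2}-\theta(w^{2}-\theta h)-Kw^{4}+O(w^{4}).
\]
We now fix $K$ larger than the implied constant and put $\varepsilon:=\min(1/K,\varepsilon_{0})$. Since $\theta h\leq w^{2}$, the inequality in~\eqref{eq:super} holds wherever $|h(x)|\leq\varepsilon$.

4) The interval: The function $h$ increases from $-\varepsilon$ to $\varepsilon$ on $[0,X]$, where $X=\int_{-\varepsilon}^{\varepsilon}\dd y/P(y)$. We use $1/(1+t)\geq1-t$ for $t>-1$ and note that the term containing $\alpha$ is odd in $y$. This gives
\[
 X\geq S\int_{-\varepsilon}^{\varepsilon}\left(\frac{1-\theta}{\theta^{2}+y^{2}}-K\right)\dd y\geq S\left(\frac{\pi}{\theta}-\frac{2}{\varepsilon}-\pi-2\right),
\]
because $\arctan(\varepsilon/\theta)\geq\pi/2-\theta/\varepsilon$ and $K\varepsilon\leq1$. The lemma follows with $C_{0}:=S(2/\varepsilon+\pi+2)$. \qed

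\subsection{Proof of Lemma~\ref{lem:polar}}\label{app:polar}

Put $A:=QG=W|A|$, $B:=Q'G=W'|B|$, $\Delta:=A-B$, and $X:=W^{*}W'$. The matrices $|A|$ and $|B|$ are almost surely invertible. As in the perturbation theory of the polar factor~\cite{Li}, we start from the Sylvester equation
\[
 |A|(1-X)+(1-X)|B|=W^{*}\Delta-\Delta^{*}W'.
\]
Take its entries between eigenvectors of $|A|$ on the left and of $|B|$ on the right, with eigenvalues $a_{i}$ and $b_{j}$. This gives
\[
 |(1-X)_{ij}|\leq\frac{|(W^{*}\Delta)_{ij}|}{b_{j}}+\frac{|(\Delta^{*}W')_{ij}|}{a_{i}},
\]
and so $\|1-X\|\leq\|\Delta|B|^{-1}\|+\|\Delta|A|^{-1}\|$. Since $(1-WW^{*})A=0$, we also have
\[
 W-W'=W(1-X)+(1-WW^{*})\Delta|B|^{-1}.
\]
Therefore
\begin{equation}
 \|W-W'\|\leq\bigl\|\Delta|A|^{-1}\bigr\|+2\bigl\|\Delta|B|^{-1}\bigr\|.
\label{eq:polar}
\end{equation}

Next, we write
\[
 \Delta|A|^{-1}=(Q-Q')W+(Q-Q')(1-Q)G|A|^{-1}.
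\]
The matrix $(1-Q)G$ is centered Gaussian and independent of $A$. Conditioning on $A$, we obtain
\[
 \E\bigl\|\Delta|A|^{-1}\bigr\|^{2}\leq\|Q-Q'\|^{2}\left(1+\E\tr(A^{*}A)^{-1}\right).
\]
Here $A^{*}A$ is an $r\times r$ complex Wishart matrix with $\rk Q>r$ degrees of freedom, so that $\E\tr(A^{*}A)^{-1}=r/(\rk Q-r)$, see~\cite[Lem.~2.10]{TV}. The right-hand side is thus at most $\|Q-Q'\|^{2}/\kappa$. The same bound holds with $B$ in place of $A$. Minkowski's inequality applied to~\eqref{eq:polar} completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{AJMSY}
A.~Anshu, R.~Jain, P.~Mukhopadhyay, A.~Shayeghi, and P.~Yao, New one shot quantum protocols with application to communication complexity, arXiv:1404.1366.

\bibitem{AY}
H.~Araki and S.~Yamagami, An inequality for Hilbert--Schmidt norm, \emph{Comm. Math. Phys.} 81 (1981), 89--96.

\bibitem{BDHSW}
C.~H. Bennett, I.~Devetak, A.~W. Harrow, P.~W. Shor, and A.~Winter, The quantum reverse Shannon theorem and resource tradeoffs for simulating quantum channels, \emph{IEEE Trans. Inform. Theory} 60 (2014), 2926--2959.

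\bibitem{dBW}
N.~G. de Bruijn and H.~S. Wilf, On Hilbert's inequality in $n$ dimensions, \emph{Bull. Amer. Math. Soc.} 68 (1962), 70--73.

\bibitem{Con}
A.~Connes, Classification of injective factors, \emph{Ann. of Math.} 104 (1976), 73--115.

\bibitem{vDH}
W.~van Dam and P.~Hayden, Universal entanglement transformations without communication, \emph{Phys. Rev. A} 67 (2003), 060302; arXiv:quant-ph/0201041.

\bibitem{DGI}
D.~K. Dimitrov, I.~Gadjev, and M.~E.~H. Ismail, Sharp Hardy's inequalities in Hilbert spaces, \emph{J. Spectr. Theory} 14 (2024).

\bibitem{DSV}
I.~Dinur, D.~Steurer, and T.~Vidick, A parallel repetition theorem for entangled projection games, \emph{Comput. Complexity} 24 (2015), 201--254. Numbering as in arXiv:1310.4113.

\bibitem{GC}
I.~George and E.~Chitambar, Revisiting pure state transformations with zero communication, arXiv:2301.04735.

\bibitem{Jain}
R.~Jain, Parallel repetition for entangled games via conditional relative entropy, arXiv:2610.21410.

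\bibitem{LTW}
D.~Leung, B.~Toner, and J.~Watrous, Coherent state exchange in multi-prover quantum interactive proof systems, \emph{Chic. J. Theoret. Comput. Sci.} (2013), Art.~11; arXiv:0804.4118.

\bibitem{LW}
D.~Leung and B.~Wang, Characteristics of universal embezzling families, \emph{Phys. Rev. A} 90 (2014), 042331. Numbering as in arXiv:1311.6842.

\bibitem{Li}
R.-C. Li, New perturbation bounds for the unitary polar factor, \emph{SIAM J. Matrix Anal. Appl.} 16 (1995), 327--332.

\bibitem{New}
I.~Newman, Private vs.\ common random bits in communication complexity, \emph{Inform. Process. Lett.} 39 (1991), 67--71.

\bibitem{Ng}
N.~H.~Y. Ng, L.~Man\v{c}inska, C.~Cirstoiu, J.~Eisert, and S.~Wehner, Limits to catalysis in quantum thermodynamics, \emph{New J. Phys.} 17 (2015), 085004.

\bibitem{Nie}
M.~A. Nielsen, Conditions for a class of entanglement transformations, \emph{Phys. Rev. Lett.} 83 (1999), 436--439.

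\bibitem{RV}
O.~Regev and T.~Vidick, Elementary proofs of Grothendieck theorems for completely bounded norms, \emph{J. Operator Theory} 71 (2014), 491--506.

\bibitem{TV}
A.~M. Tulino and S.~Verd\'u, Random matrix theory and wireless communications, \emph{Found. Trends Commun. Inf. Theory} 1 (2004), 1--182.

\bibitem{VJN}
G.~Vidal, D.~Jonathan, and M.~A. Nielsen, Approximate transformations and robust manipulation of bipartite pure-state entanglement, \emph{Phys. Rev. A} 62 (2000), 012304.

\bibitem{ZTG}
E.~Zanoni, T.~Theurer, and G.~Gour, Complete characterization of entanglement embezzlement, \emph{Quantum} 8 (2024), 1368.

\end{thebibliography}

\end{document}
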